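\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LB}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\diff}[1]{\,\mathrm{d}#1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak approximation of controlled SPDE]
{Adapted rotations of white noise and weak approximation of controlled SPDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{SPDE, optimal control, optimal stopping, multiplicative noise,
finite element method, backward Euler, weak convergence, coupling}
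\subjclass[2020]{60H15, 93E20, 60G40, 65C30, 65M60}

\begin{abstract}
We study optimal control and optimal stopping of the semilinear heat equation with multiplicative space-time white noise. Discretization by finite elements and the backward Euler method gives a finite-dimensional decision problem. For control in the drift we prove that its optimal value converges with every order below $1$ in space and below $\frac12$ in time. These orders are twice the strong orders and cannot be improved. The spatial order persists when the noise intensity is controlled as well.

We assume neither convexity nor ellipticity, and we use no regularity of the value function or of optimal controls. The proof rests on an explicit adapted rotation of the noise, under which smooth observables of the equation and of the scheme agree pathwise to the weak order, uniformly over controls.
\end{abstract}

\maketitle

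\section{Introduction}

Standard discretizations of a parabolic stochastic equation approximate expectations with twice the order with which they approximate paths. For the heat equation with space-time white noise, with mesh size $h$ and time step $k$, the strong error is essentially $h^{1/2}+k^{1/4}$ and the weak error is essentially $h+k^{1/2}$. In stochastic control one computes an infimum of expectations over all nonanticipating decisions. These decisions may depend discontinuously on the path and may exploit the discretization error, so it is not clear which of the two orders applies. The purpose of this paper is to show that it is the weak one.

We consider the equation
\begin{equation}\label{eq:intro}
\begin{aligned}
&\partial_tX-\partial_\xi^2X=b(\xi,X,\alpha(t))+\sigma(\xi,X,\alpha(t))\dot W,
&& (t,\xi)\in(0,T]\times(0,1),\\
&X(t,0)=X(t,1)=0,\quad X(0,\cdot)=x_0,
\end{aligned}
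\end{equation}
and minimize, over controls $\alpha$ and stopping times $\tau$, the cost
\begin{equation}\label{eq:cost}
\Phi(\alpha,\tau)=\E\Big[\int_0^\tau\ell\big(\varphi(X(t)),\alpha(t)\big)\diff t
+\Gamma\big(\tau,\varphi(X(\cdot\wedge\tau))\big)\Big].
\end{equation}
Here $\varphi\colon L^2(0,1)\to\R^q$ is a vector of observables with Lipschitz derivative, while $\ell$ and the path functional $\Gamma$ are only Lipschitz in these observables. Let $v$ be the optimal value and $v_{h,k}$ the optimal value of the discretized problem. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:mainintro}
|v-v_{h,k}|\le C_\gamma\big(h^\gamma+k^{\gamma/2}\big),\quad\gamma<1,
\end{equation}
if $\sigma$ does not depend on the control. Any $\sigma=\sigma(X)$ with a bounded Lipschitz derivative is allowed. In particular, $\sigma$ may vanish, as in the parabolic Anderson model. No relation between $h$ and $k$ is imposed, and \eqref{eq:mainintro} is false for $\gamma>1$. If $\sigma$ depends on the control, the Bellman equation is fully nonlinear. In this case we prove \eqref{eq:mainintro} for the problem with decisions at the grid times, and the spatial order $\gamma$ for the unrestricted problem.

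Without control, the weak error has been studied extensively. Additive noise is treated in \cite{AKL}, among many other works, and multiplicative noise in \cite{AL,BD,CJK,Deb,HJK,ZZC}. The temporal order $\frac12$ for white noise with a nonlinear pointwise coefficient is due to \cite{BD,HJK}. The usual proofs differentiate either the solution of the Kolmogorov equation or, in the sense of Malliavin, the solution itself. Neither is available here. The value function need not be differentiable, and a control may be an arbitrary measurable function of the past noise. We refer to \cite{FGS} for Bellman equations in Hilbert space.

For controlled SPDE, rates are proved in \cite{PW1,PW2} for linear-quadratic problems with spatially regular noise. A finite element error bound for reaction-diffusion equations with additive noise is given in \cite{SVW}, and convergence of Galerkin approximations of optimal stopping problems is shown in \cite{CDA}. The bounds of \cite{JPR,Kry} concern finite-dimensional diffusions. For \eqref{eq:intro} we know of no earlier bound better than the one obtained by driving the equation and the scheme with the same noise, which gives the strong order of \cite{Gy}. Smoothness of the observables does not improve that argument: Davie and Gaines \cite{DG} showed that for $\sigma(X)=X$ the strong order cannot be exceeded even for the spatial mean.

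We therefore drive the scheme with a different noise,
\[
\diff{\widetilde W(t)}=O(t)\diff{W(t)},
\]
where $O(t)$ is an adapted orthogonal operator on $H=L^2(0,1)$. Then $W$ and $\widetilde W$ are Wiener processes in the same filtration, and decisions can be passed between the two problems in both directions. Put $\delta=h+k^{1/2}$. To leading order, discretization multiplies the noise coefficient by a factor $1-m(t,\xi)$. The field $m$ has size $\delta^{1/2}$, but it oscillates, and it has size $\delta$ in a norm $|\cdot|_*$ of order $-r$, with $r$ close to $\frac12$. In Lemma~\ref{lem:rot} we construct an orthogonal operator $O(m)$ such that
\[
\big\|\Psi^*\big(I-(I-M_m)O(m)\big)\big\|_{\LB_2}
\lesssim|\log\delta|^2\big(|m|_*+\|m\|_\infty^2\big)\|\Psi\|_{\LB(H,\Cc^r)},
\]
where $M_m$ is multiplication by $m$. Without the rotation, the left side would be of first order in $\|m\|_\infty$. This inequality doubles the rate.

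Several ingredients have precedents. Adapted rotations of Brownian motion were used by Cruzeiro, Malliavin, and Thalmaier \cite{CMT} to remove iterated integrals from schemes for elliptic SDE. The stability of optimal stopping under couplings that respect the filtrations is a basic principle of adapted optimal transport \cite{BBBE}. The closest construction for white noise is that of Han \cite{Han}, who proves uniqueness in law for nondegenerate H\"older coefficients. He uses a weighted Haar factorization to bound the distance between two noises by a negative Sobolev norm of the difference of their variances. Our rotation is instead generated by a dyadic paraproduct in the sense of \cite{Bony}, and we avoid dividing by $\sigma$ through an expansion of the error of paracontrolled type \cite{GIP}. The device of estimating a nonlinearity in a weak norm, with a constant depending on a strong norm of the solution, is used in \cite{AKL} for dual Malliavin norms and in \cite{DGK} for negative Besov norms.

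Section~\ref{sec2} contains the assumptions and the basic estimates for an abstract Galerkin method. The coupling is constructed in Section~\ref{sec3}. In Section~\ref{sec4} we compare the optimal values and discuss sharpness. Section~\ref{sec5} shows that piecewise linear finite elements satisfy the abstract assumption.

\section{Setting and preliminaries}\label{sec2}

\subsection{Analytic and stochastic preliminaries}
Let $H=L^2(0,1)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. We write $\LB$ and $\LB_2$ for the bounded and the Hilbert-Schmidt operators on $H$, $M_f$ for multiplication by $f$, and $\Cc^r$ for the H\"older space on $[0,1]$. Let $A=-\partial_\xi^2$ with Dirichlet conditions and $S(t)=\mathrm e^{-tA}$.

If $\Psi\in\LB(H,L^\infty)$ and $(e_i)$ is an orthonormal basis of $H$, then $\sum_i|\Psi e_i(\xi)|^2\le\|\Psi\|^2_{\LB(H,L^\infty)}$ for almost every $\xi$. Hence
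\begin{equation}\label{eq:HS}
\|\Psi^*M_f\|_{\LB_2}=\|M_f\Psi\|_{\LB_2}\le\|f\|\,\|\Psi\|_{\LB(H,L^\infty)}.
\end{equation}
Adjoints are always taken in $H$. Throughout, $r\in(0,\frac12)$ and $p\in[2,\infty)$ are arbitrary unless specified. For $x\in H_0^1$ we have
\begin{equation}\label{eq:agmon}
\|x\|_\infty\lesssim\|x\|^{\frac12}\|x'\|^{\frac12},\qquad
\|x\|_{\Cc^r}\lesssim\|x\|^{\frac12-r}\|x'\|^{\frac12+r}.
\end{equation}

A \emph{basis} is a filtered probability space $(\Omega,\F,(\F_t),\mathbf P)$ satisfying the usual conditions, together with a cylindrical $(\F_t)$-Wiener process $W$ on $H$. The filtration may be larger than the one generated by $W$. For a real or $H$-valued random variable, $\|\cdot\|_{L^p}$ denotes the norm of $L^p(\Omega)$ or $L^p(\Omega,H)$. For progressive integrands we use Burkholder's inequality \cite{DPZ} in the form
\begin{equation}\label{eq:BDG}
\Big\|\int_0^t\Psi(s)\diff{W(s)}\Big\|_{L^p}^2
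\lesssim\int_0^t\big\|\,\|\Psi(s)\|_{\LB_2}\big\|_{L^p}^2\diff s,
\end{equation}
and its analog for real-valued integrals. By Gronwall's lemma we mean the following case of \cite[Lemma 7.1.1]{Henry}. If $y\ge0$ is bounded and measurable and $y(t)\le C_1+C_2\int_0^t(t-s)^{-1/2}y(s)\diff s$ on $[0,T]$, then $y\le C(C_2,T)\,C_1$.

Constants, including those hidden in $\lesssim$, may depend on the exponents, on $T$, and on the data in the three assumptions below. They never depend on $h$, $k$, the time variables, the control, or the basis.

\subsection{The control problem}
Let the action space $U$ be a nonempty standard Borel space and fix $L>0$. We call a Borel function $g\colon[0,1]\times\R\times U\to\R$ \emph{regular} if
\[
|g(\xi,u,a)|\le L,\qquad
|g(\xi,u,a)-g(\xi',u',a)|\le L\big(|\xi-\xi'|^{\frac12}+|u-u'|\big).
\]
For $x\in H$ we abbreviate the function $\xi\mapsto g(\xi,x(\xi),a)$ by $g(x,a)$.

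\begin{assumption}\label{as:eq}
\begin{enumerate}[\upshape(i)]
\item The initial value $x_0\in H_0^1$ is deterministic.
\item The drift $b(\xi,u,a)$ is Borel and differentiable in $u$, the derivative $\partial_ub$ is regular, and $\|b(\cdot,0,a)\|\le L$ for all $a\in U$.
\item The noise coefficient is $\sigma(\xi,u,a)=\sigma_0(u)\sigma_1(\xi,u,a)$, with $\sigma_0$ Lipschitz and $\sigma_1$ regular. It is differentiable in $u$, the derivative $\partial_u\sigma$ is regular, and there is a regular function $\kappa$ with
\begin{equation}\label{eq:kappa}
\sigma_0\,\partial_u\sigma=\kappa\,\sigma.
\end{equation}
\end{enumerate}
\end{assumption}

Condition (ii) admits distributed controls $b=f(u)+a(\xi)$, where $U$ is any bounded Borel subset of $H$, and bilinear controls $b=au$ with $U\subset\R$ bounded. Condition (iii) holds with $\kappa=\sigma_0'$ whenever $\sigma=\sigma_0(u)\sigma_1(\xi,a)$, with $\sigma_0'$ bounded and Lipschitz and $\sigma_1$ regular. Thus \eqref{eq:kappa} is no restriction when $\sigma=\sigma(u)$. Condition (iii) also holds, with $\sigma_0=1$, if $\sigma$ and $\partial_u\sigma$ are regular and $\inf|\sigma|>0$.

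A \emph{control} is a progressive $U$-valued process $\alpha$. The state is the mild solution
\begin{equation}\label{eq:mild}
\begin{split}
X(t)=S(t)x_0&+\int_0^tS(t-s)b(X(s),\alpha(s))\diff s\\
&+\int_0^tS(t-s)M_{\sigma(X(s),\alpha(s))}\diff{W(s)}.
\end{split}
\end{equation}
The standard fixed point argument and Kolmogorov's criterion, see \cite[Chapter 3]{Walsh}, use only the Lipschitz and growth bounds of the coefficients, which are uniform in $\alpha$. They give a unique solution, and
\begin{equation}\label{eq:Lambda}
\Lambda:=1+\sup|X(t,\xi)|+\sup\frac{|X(t,\xi)-X(s,\xi')|}{(|t-s|^{1/2}+|\xi-\xi'|)^r}
\quad\text{satisfies}\quad\|\Lambda\|_{L^p}\lesssim1.
\end{equation}
For regular $g$ we have $\|g(X(t),a)\|_{\Cc^r}\lesssim\Lambda$, and also $\|\sigma_0(X(t))\|_{\Cc^r}\lesssim\Lambda$. Since our moment bounds hold for all $p$, powers of $\Lambda$ will be absorbed by H\"older's inequality without comment.

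\begin{assumption}\label{as:cost}
The map $\varphi\colon H\to\R^q$ is Fr\'echet differentiable with globally Lipschitz derivative. The running cost $\ell\colon\R^q\times U\to\R$ is Borel, with $|\ell(0,a)|\le L$ and $|\ell(y,a)-\ell(y',a)|\le L|y-y'|$. For $s,t\in[0,T]$ and bounded paths $y,y'\colon[0,T]\to\R^q$,
\[
|\Gamma(t,y)-\Gamma(s,y')|\le L\Big(|t-s|^{\frac12}+\sup_{[0,T]}|y-y'|\Big).
\]
\end{assumption}

Admissible observables include $\|x-x_{\mathrm d}\|^2$, linear functionals, and $\int_0^1f(x(\xi))\diff\xi$ with $f'$ Lipschitz. The functional $\Gamma$ may involve discounting, positive parts, and running maxima. On a fixed but arbitrary basis we set
\[
v=\inf_{\alpha,\tau}\Phi(\alpha,\tau),
\]
where $\Phi$ is given by \eqref{eq:cost} and $\tau\le T$ is a stopping time. One may also forbid stopping before $T$, in both the continuous and the discrete problem. All statements and proofs apply to that variant as well.

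\subsection{Approximation of the control problem}
Let $V_h\subset H_0^1$ be finite-dimensional spaces with orthogonal projectors $P_h\colon H\to V_h$. Define $A_h$ on $V_h$ by $\langle A_h\psi,\chi\rangle=\langle\psi',\chi'\rangle$. Let $k=T/N$, $t_n=nk$, and $S_{h,k}=(I+kA_h)^{-1}P_h$, with the convention $S_{h,k}^0=P_h$. We put
\[
\delta=h+k^{\frac12}
\]
and consider only $\delta\le\frac12$. Let $\Xi$ be multiplication by the coordinate $\xi$, and let $[\cdot,\cdot]$ denote the commutator.

\begin{assumption}\label{as:scheme}
For $x\in H_0^1$ and $0\le n\le N$,
\begin{equation}\label{as:smooth}
\|(P_hx)'\|\lesssim\|x'\|,\qquad\|(S(t_n)-S_{h,k}^n)x\|\lesssim\delta\|x'\|,
\end{equation}
and for $1\le n\le N$,
\begin{align}
\|S(t_n)-S_{h,k}^n\|_\LB&\lesssim\delta^2t_n^{-1},\label{as:rough}\\
\|[S_{h,k}^n,\Xi]\|_{\LB_2}&\lesssim t_n^{\frac14}+h\,t_n^{-\frac14}.\label{as:comm}
\end{align}
\end{assumption}

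The last condition says that the discrete heat kernel spreads over a distance of about $t_n^{1/2}+h$. Assumptions~\ref{as:eq}--\ref{as:scheme} are in force until the end of Section~\ref{sec4}.

Given a cylindrical $(\F_t)$-Wiener process $\widetilde W$ and $\F_{t_n}$-measurable actions $a^n\in U$, the scheme is $Y^0=P_hx_0$ and
\begin{equation}\label{eq:scheme}
Y^{n+1}=S_{h,k}\big(Y^n+k\,b(Y^n,a^n)\big)
+\int_{t_n}^{t_{n+1}}S_{h,k}M_{\sigma(Y^n,a^n)}\diff{\widetilde W(s)}.
\end{equation}
We write $Y(t)=Y^n$ and $\bar\alpha(t)=a^n$ for $t\in[t_n,t_{n+1})$. For an $(\F_{t_n})$-stopping index $\nu\le N$, the discrete cost is
\[
\Phi_{h,k}(a,\nu)=\E\Big[k\sum_{n<\nu}\ell(\varphi(Y^n),a^n)
+\Gamma\big(t_\nu,\varphi(Y(\cdot\wedge t_\nu))\big)\Big].
\]
A \emph{policy} prescribes $a^n$, and the decision whether to stop at step $n$, as Borel functions of $(Y^0,\dots,Y^n)$. Its cost does not depend on the choice of $\widetilde W$. We define $v_{h,k}$ as the infimum of $\Phi_{h,k}$ over all policies.

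Let $0\le s<t\le T$, with $s\in[t_j,t_{j+1})$ and $t\in[t_n,t_{n+1})$. Define the selfadjoint operators
\[
G(t,s)=\begin{cases}S_{h,k}^{n-j},&j<n,\\0,&j=n,\end{cases}
\qquad E(t,s)=S(t-s)-G(t,s).
\]
Suppressing the argument $s$ of the processes, we obtain from \eqref{eq:scheme}
\begin{equation}\label{eq:Ymild}
Y(t)=S_{h,k}^nx_0+\int_0^tG(t,s)b(Y,\bar\alpha)\diff s
+\int_0^tG(t,s)M_{\sigma(Y,\bar\alpha)}\diff{\widetilde W(s)}.
\end{equation}
The spectral theorem gives, for $i\ge1$ and $l\ge0$,
\begin{equation}\label{eq:spectral}
\|S_{h,k}^i\|_\LB\le1,\quad\|A_h^{\frac12}S_{h,k}^i\|_\LB\le t_i^{-\frac12},\quad
\|S_{h,k}^{i+l}-S_{h,k}^i\|_\LB\le\min(1,l/i).
\end{equation}
We set $w(\varrho)=\min(1,\delta^2/\varrho)$ and note that $\int_0^Tw\diff\varrho\lesssim\delta$ and $\int_0^Tw^2\diff\varrho\lesssim\delta^2$.

\begin{lemma}\label{lem:kernel}
Let $\varrho=t-s>0$ and let $\Psi$ be $S(\varrho)$ or $G(t,s)$. Then
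\begin{gather}
\|\Psi\|_{\LB(H,L^\infty)}\lesssim\varrho^{-\frac14},\qquad
\|\Psi\|_{\LB(H,\Cc^r)}\lesssim\varrho^{-\frac14-\frac r2},\label{eq:smoothing}\\
\|E(t,s)\|_\LB\lesssim w(\varrho),\qquad
\|E(t,s)\|_{\LB_2}\lesssim\varrho^{-\frac14}w(\varrho).\label{eq:E}
\end{gather}
Moreover, the integral kernel of $E(t,s)$ satisfies
\begin{equation}\label{eq:weighted}
\int_0^t\!\!\iint|E(t,s;\xi,\xi')|^2\big((t-s)^{\frac12}+|\xi-\xi'|\big)^{2r}
\diff\xi\diff{\xi'}\diff s\lesssim\delta^{1+2r}.
\end{equation}
\end{lemma}

\begin{proof}
If $G(t,s)\ne0$, then $G(t,s)=S_{h,k}^i$ with $t_i\ge\varrho/2$ and $|t_i-\varrho|\le k$. Thus \eqref{eq:smoothing} follows from \eqref{eq:agmon}, \eqref{eq:spectral}, and $\|A^{1/2}S(\varrho)\|_\LB\le\varrho^{-1/2}$. By \eqref{eq:HS} we also get $\|\Psi\|_{\LB_2}\lesssim\varrho^{-1/4}$. This proves \eqref{eq:E} for $\varrho\le3\delta^2$.

If $\varrho>3\delta^2$, then $i\ge2$ and $t_i$ is comparable to $\varrho$. The operator $S(\varrho)-S(t_i)$ has norm $\lesssim k\varrho^{-1}$ in $\LB$ and $\lesssim k\varrho^{-5/4}$ in $\LB_2$. With $i_1=\lfloor i/2\rfloor$ and $i_2=i-i_1$,
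\[
S(t_i)-S_{h,k}^i=S(t_{i_1})\big(S(t_{i_2})-S_{h,k}^{i_2}\big)
+\big(S(t_{i_1})-S_{h,k}^{i_1}\big)S_{h,k}^{i_2},
\]
and both parts of \eqref{eq:E} follow from \eqref{as:rough}.

The Dirichlet heat kernel is dominated by the Gaussian kernel, so $\|[S(\varrho),\Xi]\|_{\LB_2}^2\lesssim\varrho^{1/2}$. Together with \eqref{as:comm} this yields
\[
\iint|E(t,s;\xi,\xi')|^2\big(\varrho+|\xi-\xi'|^2\big)\diff\xi\diff{\xi'}
\lesssim\varrho^{-\frac12}(\varrho+\delta^2).
\]
By H\"older's inequality and \eqref{eq:E}, the left side of \eqref{eq:weighted} is at most a constant times
\[
\int_0^\infty\varrho^{-\frac12}(\varrho+\delta^2)^rw(\varrho)^{2-2r}\diff\varrho=C_r\delta^{1+2r}.
\]
The integral converges because the integrand decays like $\varrho^{3r-5/2}$ and $r<\frac12$.
\end{proof}

We need only a crude regularity estimate for the scheme.

\begin{lemma}\label{lem:Y}
For all adapted actions $(a^n)$, the random variable
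\[
\Lambda_Y=\max_n\|Y^n\|+\max_{j<n}\,(t_n-t_j)^{-\frac1{16}}\|Y^n-Y^j\|
\]
satisfies $\|\Lambda_Y\|_{L^p}\lesssim1$.
\end{lemma}

\begin{proof}
Each $Y^n$ has all moments, by induction. From \eqref{eq:Ymild}, \eqref{eq:HS}, \eqref{eq:BDG}, \eqref{eq:smoothing}, and Gronwall's lemma we get $\max_n\|Y^n\|_{L^p}\lesssim1$. By \eqref{eq:agmon} and \eqref{eq:spectral},
\[
\|S_{h,k}^{i+l}-S_{h,k}^i\|_{\LB(H,L^\infty)}\lesssim t_l^{\frac18}t_i^{-\frac38},\quad i\ge1.
\]
Moreover, $\|(S_{h,k}^{i+l}-S_{h,k}^i)x_0\|\le t_l^{1/2}\|(P_hx_0)'\|$ for $i\ge0$. Inserting these bounds in \eqref{eq:Ymild} gives $\|Y^{j+l}-Y^j\|_{L^p}\lesssim t_l^{1/8}$. It remains to apply Kolmogorov's criterion to the piecewise linear interpolant.
\end{proof}

\section{Adapted rotation of the noise}\label{sec3}

\subsection{A dyadic norm of negative order}
Let $J\ge1$ be the integer with $2^{-J}\le\delta<2^{-J+1}$. For $0\le j<J$, let $\Pi_j$ be the orthogonal projector that averages over the dyadic intervals of length $2^{-j}$. We complete this family by
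\[
\Pi_{-1}=0,\qquad\Pi_J=I,
\]
and put $\Delta_j=\Pi_j-\Pi_{j-1}$. Then $\sum_{j=0}^J\Delta_j=I$ and
\begin{equation}\label{eq:Delta}
\|\Delta_jg\|_\infty\lesssim2^{-jr}\|g\|_{\Cc^r},\quad0\le j\le J.
\end{equation}
For $f\in L^\infty$ define
\[
|f|_*=\max_{0\le j\le J}2^{-jr}\|\Pi_jf\|_\infty.
\]
The term $j=J$ shows that $\|f\|_\infty\lesssim\delta^{-r}|f|_*$.

\begin{lemma}\label{lem:prod}
For $g\in\Cc^r$ and $f\in L^\infty$,
\[
|gf|_*\lesssim J\|g\|_{\Cc^r}|f|_*,\qquad
\|G(t,s)(gf)\|\lesssim J(t-s)^{-\frac14-\frac r2}\|g\|_{\Cc^r}|f|_*.
\]
\end{lemma}

\begin{proof}
The $\Pi_j$ are conditional expectations with respect to increasing $\sigma$-fields. Writing $g=\Pi_jg+\sum_{i>j}\Delta_ig$, we therefore have
\[
\Pi_j(gf)=\Pi_jg\;\Pi_jf+\sum_{i=j+1}^J\Pi_j\big(\Delta_ig\;\Pi_if\big).
\]
By \eqref{eq:Delta}, each term in the sum is bounded by $C\|g\|_{\Cc^r}|f|_*$. This proves the first estimate. For $x\in H$ we have $\langle G(t,s)(gf),x\rangle=\Pi_0(\tilde gf)$ with $\tilde g=g\,G(t,s)x$. The second estimate now follows from the first and \eqref{eq:smoothing}.
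\end{proof}

\begin{lemma}\label{lem:random}
Let $f$ be a random continuous function such that, for all $p$ and all deterministic $x\in H$,
\[
\big\|\,\|f\|_{\Cc^r}\big\|_{L^p}\lesssim1,\qquad\|\langle f,x\rangle\|_{L^p}\lesssim\delta\|x\|.
\]
Then $\|\,|f|_*\|_{L^p}\lesssim\delta^{2r}$ for all $p$.
\end{lemma}

\begin{proof}
Let $f_Q$ be the mean of $f$ over a dyadic interval $Q$ of length $2^{-j}$, $j<J$. Then
\[
2^{-jr}\|f_Q\|_{L^p}\lesssim\delta\,2^{j(\frac12-r)}\le\delta^{\frac12+r}.
\]
There are fewer than $2/\delta$ such intervals. Hence $\max_{j<J}2^{-jr}\|\Pi_jf\|_\infty$ has $L^p$-norm $\lesssim\delta^{1/2+r-1/p}$, which is at most $\delta^{2r}$ for large $p$. For $j=J$ we use $\|f\|_\infty\le\|\Pi_{J-1}f\|_\infty+\|\Delta_Jf\|_\infty$ and \eqref{eq:Delta}.
\end{proof}

\subsection{The rotation}
For $m\in\Cc([0,1])$ define
\[
K(m)=\sum_{j=1}^J\big(\Pi_{j-1}M_m\Delta_j-\Delta_jM_m\Pi_{j-1}\big),\qquad O(m)=\mathrm e^{K(m)}.
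\]
The operator $K(m)$ is skew-adjoint and $\|K(m)\|_\LB\le2J\|m\|_\infty$. Thus $O(m)$ is orthogonal and depends continuously on $m$. The part of $M_m$ that moves fine scales to coarse scales is the part that the heat semigroup does not damp, and $K(m)$ is chosen to contain it.

\begin{lemma}\label{lem:rot}
For $m\in\Cc([0,1])$ and $\Psi\in\LB(H,\Cc^r)$,
\[
\big\|\Psi^*\big(I-(I-M_m)O(m)\big)\big\|_{\LB_2}
\lesssim\big(J|m|_*+J^2\|m\|_\infty^2\big)\|\Psi\|_{\LB(H,\Cc^r)}.
\]
\end{lemma}

\begin{proof}
Write $M$, $K$, $O$ for the three operators. Then
\[
I-(I-M)O=(M-K)-(O-I-K)+M(O-I).
\]
Since $K$ is skew-adjoint, $\|O-I\|_\LB\le\|K\|_\LB$ and $\|O-I-K\|_\LB\le\frac12\|K\|_\LB^2$. The last two terms therefore have norm $\lesssim J^2\|m\|_\infty^2$, while $\|\Psi^*\|_{\LB_2}\le\|\Psi\|_{\LB(H,\Cc^r)}$ by \eqref{eq:HS}.

Expanding $M=\sum_{i,j}\Delta_iM\Delta_j$ gives
\[
M-K=\sum_{j=0}^J\big(\Delta_jM\Delta_j+2\Delta_jM\Pi_{j-1}\big)
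=\sum_{j=0}^J\Delta_j(\Pi_jM\Pi_j)(\Pi_j+\Pi_{j-1}).
\]
Here $\Pi_jM\Pi_j=M_{\Pi_jm}\Pi_j$ has norm at most $2^{jr}|m|_*$. By \eqref{eq:HS} and \eqref{eq:Delta},
\[
\|\Psi^*\Delta_j\|_{\LB_2}\le\|\Delta_j\Psi\|_{\LB(H,L^\infty)}\lesssim2^{-jr}\|\Psi\|_{\LB(H,\Cc^r)}.
\]
Summation over $j$ completes the proof.
\end{proof}

\subsection{The leading part of the error}
Fix a control $\alpha$ with state $X$, and define
\begin{align*}
\eta(t)&=\int_0^tE(t,s)M_{\sigma(X,\alpha)}\diff{W(s)},\\
\zeta(t)&=\int_0^tE(t,s)M_{\sigma_1(X,\alpha)}\diff{W(s)},\qquad
z(t)=\sigma_0(X(t))\,\zeta(t).
\end{align*}
The process $\zeta$ is the difference of a jointly continuous stochastic convolution and a $V_h$-valued step process. It is thus adapted and right-continuous in $\Cc([0,1])$.

\begin{lemma}\label{lem:zeta}
For $s,t\in[0,T]$ with $0\le t-s\le2k$,
\[
\big\|\,|\zeta(t)|_*\big\|_{L^p}+\big\|\,|X(t)-X(s)|_*\big\|_{L^p}\lesssim\delta^{2r}.
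\]
In particular, $\|\zeta(t)\|_\infty$ and $\|z(t)\|_\infty$ have $L^p$-norms $\lesssim\delta^r$.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:random}. Since $\sigma_1$ is bounded, \eqref{eq:BDG} and \eqref{eq:E} give
\[
\|\langle\zeta(t),x\rangle\|_{L^p}^2\lesssim\|x\|^2\int_0^Tw^2\diff\varrho\lesssim\delta^2\|x\|^2.
\]
By \eqref{eq:smoothing} with an exponent $r'\in(r,\frac12)$,
\[
\|\zeta(t,\xi)-\zeta(t,\xi')\|_{L^p}^2\lesssim|\xi-\xi'|^{2r'}\int_0^T\varrho^{-\frac12-r'}\diff\varrho.
\]
As $\zeta(t,0)=0$, Kolmogorov's criterion bounds all moments of $\|\zeta(t)\|_{\Cc^r}$.

For $X(t)-X(s)$ the H\"older bound is \eqref{eq:Lambda}. Further, $\|(S(t)-S(s))x_0\|\lesssim\delta$ and
\[
\|S(t-u)-\mathbf 1_{\{u<s\}}S(s-u)\|_\LB\lesssim w(t-u),\quad0\le u<t.
\]
Testing \eqref{eq:mild} with $x$ therefore gives $\|\langle X(t)-X(s),x\rangle\|_{L^p}\lesssim\delta\|x\|$.
\end{proof}

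The next lemma shows that the error $\eta$ is proportional to $\sigma_0(X)$, up to a term of the weak order. This replaces ellipticity. The lemma also shows that $\eta$ is almost orthogonal to the gradients of the observables.

\begin{lemma}\label{lem:freeze}
Let $\psi\colon H\to H$ be Lipschitz. Then, with a constant depending on $\psi$,
\[
\|\eta(t)-z(t)\|_{L^p}+\|\langle\psi(X(t)),\eta(t)\rangle\|_{L^p}\lesssim\delta^{\frac12+r}\le\delta^{2r}.
\]
\end{lemma}

\begin{proof}
For $i\ge0$ put $\varrho_i=2^{-i}t$ and $s_i=t-\varrho_i$. Let $\eta_i$ and $\zeta_i$ be the contributions of $[s_i,s_{i+1})$ to the integrals $\eta(t)$ and $\zeta(t)$. On this interval, $s-s_i\le\varrho_i/2\le t-s\le\varrho_i$. By \eqref{eq:BDG} and \eqref{eq:E},
\begin{equation}\label{eq:dyadsum}
\sum_{i\ge0}\varrho_i^{\frac r2}\big(\|\eta_i\|_{L^p}+\|\zeta_i\|_{L^p}\big)
\lesssim\sum_{i\ge0}\varrho_i^{\frac14+\frac r2}w(\varrho_i)\lesssim\delta^{\frac12+r},
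\end{equation}
since the last sum is geometric on both sides of $\varrho_i=\delta^2$. Now write
\[
\eta(t)-z(t)=\sum_i\big(\eta_i-\sigma_0(X(s_i))\zeta_i\big)
+\sum_i\big(\sigma_0(X(s_i))-\sigma_0(X(t))\big)\zeta_i.
\]
The second sum is bounded by \eqref{eq:dyadsum}, because $\|X(t)-X(s_i)\|_\infty\le\Lambda\varrho_i^{r/2}$. Since $X(s_i)$ is $\F_{s_i}$-measurable, the first sum is an It\^o integral. For $s\in[s_i,s_{i+1})$ its integrand has the kernel
\[
E(t,s;\xi,\xi')\big(\sigma_0(X(s,\xi'))-\sigma_0(X(s_i,\xi))\big)\sigma_1(\xi',X(s,\xi'),\alpha(s)).
\]
The middle factor is bounded by $C\Lambda((t-s)^{1/2}+|\xi-\xi'|)^r$. Hence \eqref{eq:BDG} and \eqref{eq:weighted} give the first estimate.

In the same way,
\[
\langle\psi(X(t)),\eta(t)\rangle=\sum_i\langle\psi(X(s_i)),\eta_i\rangle
+\sum_i\langle\psi(X(t))-\psi(X(s_i)),\eta_i\rangle,
\]
and \eqref{eq:dyadsum} applies to the second sum. The first is a real It\^o integral whose integrand $M_{\sigma(X,\alpha)}E(t,s)\psi(X(s_i))$ has norm $\lesssim\Lambda^2w(t-s)$ in $H$. Its $L^p$-norm is therefore $\lesssim\delta$.
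\end{proof}

\subsection{The coupled scheme}\label{subsec:coupled}
In addition to $\alpha$, let adapted actions $(a^n)$ be given, with step extension $\bar\alpha$. Define
\begin{equation}\label{eq:Wtilde}
m(t)=\kappa(X(t),\bar\alpha(t))\,\zeta(t),\qquad
\widetilde W(t)=\int_0^tO(m(s))\diff{W(s)}.
\end{equation}
The second formula means that $\widetilde W(t)x=\int_0^t\langle O(m(s))^*x,\mathrm dW(s)\rangle$ for $x\in H$. The integrand $O(m)$ is progressive and orthogonal. By L\'evy's characterization, $\widetilde W$ is a cylindrical $(\F_t)$-Wiener process, and $\int\Psi\diff{\widetilde W}=\int\Psi O(m)\diff W$.

The \emph{coupled scheme} is the solution $Y$ of \eqref{eq:scheme} with this noise and these actions. No fixed point problem arises, since \eqref{eq:Wtilde} does not contain $Y$. We measure the discrepancy between $\alpha$ and $\bar\alpha$ by
\begin{align*}
D_1(t)&=\int_0^tG(t,s)\big(b(X,\alpha)-b(X,\bar\alpha)\big)\diff s,\\
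D_2(t)&=\int_0^tG(t,s)M_{\sigma(X,\alpha)-\sigma(X,\bar\alpha)}\diff{W(s)},
\end{align*}
and put $d_p=\sup_{t\le T}\|D_1(t)+D_2(t)\|_{L^p}$. Note that $d_p=0$ if $\alpha=\bar\alpha$.

\begin{proposition}\label{prop:R}
The remainder $R=X-Y-z$ satisfies
\[
\sup_{t\le T}\|R(t)\|_{L^p}\lesssim J^2\delta^{2r}+d_p.
\]
\end{proposition}

\begin{proof}
The left side is finite by Lemmas~\ref{lem:Y} and \ref{lem:zeta}. Insert $Y=X-z-R$ in the coefficients. We remove $R$ by the Lipschitz condition and expand to first order in $z$. By \eqref{eq:kappa} we have $\partial_u\sigma(X,\bar\alpha)z=\sigma(X,\bar\alpha)m$, and therefore
\begin{align*}
b(Y,\bar\alpha)&=b(X,\bar\alpha)-\partial_ub(X,\bar\alpha)\sigma_0(X)\zeta-f_1,\\
\sigma(Y,\bar\alpha)&=\sigma(X,\bar\alpha)(1-m)-f_2,
\end{align*}
where $|f_1|+|f_2|\lesssim z^2+|R|$ pointwise. Lemma~\ref{lem:zeta} gives
\begin{equation}\label{eq:f}
\|f_1(s)\|_{L^p}+\|f_2(s)\|_{L^p}\lesssim\delta^{2r}+\|R(s)\|_{L^p}.
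\end{equation}
Subtracting \eqref{eq:Ymild} from \eqref{eq:mild}, we obtain for $t\in[t_n,t_{n+1})$
\begin{align*}
R(t)&=(S(t)-S_{h,k}^n)x_0+\int_0^tE(t,s)b(X,\alpha)\diff s+(\eta-z+D_1+D_2)(t)\\
&\quad+\int_0^tG(t,s)\big(\partial_ub(X,\bar\alpha)\sigma_0(X)\zeta\big)\diff s\\
&\quad+\int_0^tG(t,s)M_{\sigma(X,\bar\alpha)}\big(I-(I-M_m)O(m)\big)\diff{W(s)}\\
&\quad+\int_0^tG(t,s)f_1\diff s+\int_0^tG(t,s)M_{f_2}O(m)\diff{W(s)}.
\end{align*}
The first line has $L^p$-norm $\lesssim\delta^{2r}+d_p$, by \eqref{as:smooth}, \eqref{eq:E}, and Lemma~\ref{lem:freeze}. The second line has $L^p$-norm $\lesssim J\delta^{2r}$, by Lemmas~\ref{lem:prod} and \ref{lem:zeta}.

In the third line we apply Lemma~\ref{lem:rot} with $\Psi=M_{\sigma(X,\bar\alpha)}G(t,s)$. We have
\[
\|\Psi\|_{\LB(H,\Cc^r)}\lesssim\Lambda^2(t-s)^{-\frac14-\frac r2},\qquad
|m|_*\lesssim J\Lambda|\zeta|_*,\qquad\|m\|_\infty\lesssim\|\zeta\|_\infty.
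\]
By Lemma~\ref{lem:zeta}, the Hilbert-Schmidt norm of the integrand is bounded in $L^p$ by $CJ^2\delta^{2r}(t-s)^{-1/4-r/2}$. This is square integrable, since $r<\frac12$. Thus the third line has $L^p$-norm $\lesssim J^2\delta^{2r}$.

In the last line, orthogonality and \eqref{eq:HS} give $\|G(t,s)M_{f_2}O(m)\|_{\LB_2}\lesssim(t-s)^{-1/4}\|f_2\|$. Using \eqref{eq:f}, we arrive at
\[
\|R(t)\|_{L^p}^2\lesssim\big(J^2\delta^{2r}+d_p\big)^2+\int_0^t(t-s)^{-\frac12}\|R(s)\|_{L^p}^2\diff s,
\]
and Gronwall's lemma applies.
\end{proof}

\begin{theorem}\label{thm:coupling}
Let $Y$ be the coupled scheme and
\[
\Theta=\sup_{t\le T}|\varphi(X(t))-\varphi(Y(t))|.
\]
For every $\varepsilon\in(0,1)$ there are $p<\infty$ and $C$, independent of $h$, $k$, $\alpha$, $(a^n)$, and the basis, such that
\[
\E\,\Theta\le C\delta^{-\varepsilon}\big(\delta+d_p+d_p^2\big).
\]
\end{theorem}

\begin{proof}
We may assume that $q=1$. At a fixed time, $X-Y=z+R$, and so
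\[
\big|\varphi(X)-\varphi(Y)-\langle\varphi'(X),\eta+(z-\eta)+R\rangle\big|\lesssim\|z\|^2+\|R\|^2.
\]
Lemmas~\ref{lem:zeta} and \ref{lem:freeze}, with $\psi=\varphi'$, and Proposition~\ref{prop:R} yield, for $p\ge4$,
\begin{equation}\label{eq:fixedtime}
\sup_{t\le T}\|\varphi(X(t))-\varphi(Y(t))\|_{L^{p/2}}\lesssim J^4\delta^{2r}+d_p+d_p^2.
\end{equation}

Let $\mathcal T\subset[0,T]$ consist of the multiples of $\delta^{16}$ and, if $k\ge\delta^{16}$, also of the points $t_n$. It has at most $C\delta^{-16}$ elements. Given $t$, let $t'$ be the largest element of $\mathcal T$ with $t'\le t$. Either $Y(t)=Y(t')$, or the corresponding grid times differ by at most $2\delta^{16}$. If $r\ge\frac18$, it follows that
\[
\|X(t)-X(t')\|+\|Y(t)-Y(t')\|\lesssim(\Lambda+\Lambda_Y)\delta.
\]
Since $\varphi'$ grows linearly,
\[
\Theta\le\max_{t\in\mathcal T}|\varphi(X(t))-\varphi(Y(t))|+C(\Lambda+\Lambda_Y)^2\delta.
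\]
The expectation of the maximum is at most $C\delta^{-32/p}$ times the right side of \eqref{eq:fixedtime}. We choose $p\ge64/\varepsilon$ and $r$ with $1-2r<\varepsilon/2$, and recall that $J\lesssim|\log\delta|$.
\end{proof}

\section{Convergence of optimal values}\label{sec4}

We first treat decisions that are taken at the grid times, for which the coupling applies directly. General controls are then reduced to this case by sampling them at random times.

\subsection{Piecewise constant controls}
The coupled scheme lives in a filtration that contains more than its own history. The following standard fact says that this extra information has no value.

\begin{lemma}\label{lem:policy}
On any basis, for any $(\F_t)$-Wiener process $\widetilde W$, adapted actions $(a^n)$, and stopping index $\nu$, we have $\Phi_{h,k}(a,\nu)\ge v_{h,k}$.
\end{lemma}

\begin{proof}
Put $c^n=(a^n,\mathbf 1_{\{\nu\le n\}})$. Given $\F_{t_n}$, the variable $Y^{n+1}$ is Gaussian, with mean and covariance that are Borel functions of $(Y^n,a^n)$. Since $U$ is standard Borel, the conditional law of $c^n$ given $(Y^0,c^0,\dots,c^{n-1},Y^n)$ can be realized by a Borel function of these variables and an independent uniform variable \cite[Lemma 3.22 and Theorem 6.3]{Kal}. By induction, the scheme run with these randomized rules reproduces the joint law of all $Y^n$ and $c^n$, and hence the cost. For fixed values of the uniform variables the rules form a policy. The cost is thus an average of costs of policies.
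\end{proof}

Let $v_k\ge v$ be the infimum of $\Phi(\alpha,\tau)$ over controls that are constant on each $[t_n,t_{n+1})$ and stopping times with values in the grid.

\begin{theorem}\label{thm:grid}
Under Assumptions~\ref{as:eq}--\ref{as:scheme}, for every $\gamma\in(0,1)$,
\[
|v_k-v_{h,k}|\le C\big(h^\gamma+k^{\gamma/2}\big).
\]
\end{theorem}

\begin{proof}
If $\alpha=\bar\alpha$ and $\tau=t_\nu$, then $d_p=0$. For the coupled scheme, Assumption~\ref{as:cost} and Theorem~\ref{thm:coupling} give
\begin{equation}\label{eq:transfer}
|\Phi(\alpha,\tau)-\Phi_{h,k}(a,\nu)|\le L(T+1)\,\E\,\Theta\lesssim\delta^\gamma.
\end{equation}
By Lemma~\ref{lem:policy} this implies $v_{h,k}\le v_k+C\delta^\gamma$.

Conversely, let a policy be given. We construct $\alpha=\bar\alpha$ step by step. Suppose that $a^0,\dots,a^{n-1}$ have been defined. They determine $X$, $\zeta$, and $\widetilde W$ on $[0,t_n]$, and hence the $\F_{t_n}$-measurable variables $Y^0,\dots,Y^n$. The policy then prescribes $a^n$ and whether to stop. After $N$ steps we have a control $\alpha$ and a stopping time $\tau=t_\nu$ whose coupled scheme follows the policy. Since $\widetilde W$ is a Wiener process, $\Phi_{h,k}(a,\nu)$ is the cost of that policy. Now \eqref{eq:transfer} yields $v_k\le v_{h,k}+C\delta^\gamma$.
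\end{proof}

\subsection{General controls and stopping times}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:eq}--\ref{as:scheme} hold and let $\gamma\in(0,1)$. There is a constant $C$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item If $\sigma$ does not depend on the action, then
\[
|v-v_{h,k}|\le C\big(h^\gamma+k^{\gamma/2}\big).
\]
\item In general, $\limsup_{k\to0}|v-v_{h,k}|\le Ch^\gamma$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:grid} already gives $v\le v_k\le v_{h,k}+C\delta^\gamma$. For the opposite inequality, fix $(\alpha,\tau)$. Extend the probability space by independent variables $\theta_0,\dots,\theta_{N-1}$, uniform on $[0,1)$ and independent of $\F$, and add them to $\F_0$. Choose any $a^0\in U$ and put
\begin{equation}\label{eq:sample}
\hat t_j=t_j+k\theta_j,\qquad a^{j+1}=\alpha(\hat t_j),\qquad\nu=\lceil\tau/k\rceil.
\end{equation}
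These actions are adapted and $\nu$ is a stopping index. The next two lemmas concern the corresponding coupled scheme.

\begin{lemma}\label{lem:sample}
With the actions \eqref{eq:sample}, we have $\sup_t\|D_1(t)\|_{L^p}\lesssim J\delta^{2r}$. Moreover, for fixed $\alpha$, we have $\sup_t\|D_2(t)\|_{L^p}\to0$ as $k\to0$.
\end{lemma}

\begin{proof}
Let $\beta(s)=b(X(s),\alpha(s))$, and let $\beta_j$ be its mean over $[t_j,t_{j+1})$. Both have norm $\lesssim\Lambda$. For $s\in[t_j,t_{j+1})$ with $j\ge1$, the fundamental theorem of calculus gives
\[
b(X(s),a^j)-\beta(\hat t_{j-1})=g\,\big(X(s)-X(\hat t_{j-1})\big),\qquad\|g\|_{\Cc^r}\lesssim\Lambda.
\]
The time $\hat t_{j-1}$ is independent of $X$ and lies within $2k$ of $s$. By Lemmas~\ref{lem:prod} and \ref{lem:zeta}, replacing $b(X(s),a^j)$ by $\beta(\hat t_{j-1})$ changes $D_1(t)$ by at most $CJ\delta^{2r}$ in $L^p$. The term containing $a^0$ has norm $\lesssim k\Lambda$. For $t<k$ we have $D_1(t)=0$. For $t\in[t_n,t_{n+1})$ with $n\ge1$, what remains of $D_1(t)$ is
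\[
kS_{h,k}\beta_{n-1}+k\sum_{j=0}^{n-2}\big(S_{h,k}^{n-j}-S_{h,k}^{n-j-1}\big)\beta_j
+k\sum_{j=0}^{n-2}S_{h,k}^{n-j-1}\big(\beta_j-\beta(\hat t_j)\big).
\]
By \eqref{eq:spectral}, the first two terms have norm $\lesssim k(1+\log N)\Lambda\lesssim k^{1/2}\Lambda$. Given the original $\sigma$-field, the summands of the third term are independent and centered, with norms $\lesssim k\Lambda$. The $L^p$-norm of this term is therefore $\lesssim kN^{1/2}\lesssim k^{1/2}$. This proves the first claim.

For the second claim we may take $p>4$. Put $\varsigma(s)=\sigma(X(s),\alpha(s))$ and $f(s)=\varsigma(s)-\sigma(X(s),\bar\alpha(s))$. By \eqref{eq:HS}, \eqref{eq:BDG}, and H\"older's inequality,
\[
\|D_2(t)\|_{L^p}^p\lesssim\int_0^T\|f(s)\|_{L^p}^p\diff s.
\]
For $s\in[t_j,t_{j+1})$, $j\ge1$, we have $\|f(s)\|\le\|\varsigma(s)-\varsigma(\hat t_{j-1})\|+C\Lambda k^{r/2}$. The lag $s-\hat t_{j-1}$ lies in $(0,2k)$ and has a density bounded by $1/k$. The last integral is thus at most a constant times
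\[
k+k^{\frac{rp}2}+\sup_{0<u\le2k}\int_u^T\|\varsigma(s)-\varsigma(s-u)\|_{L^p}^p\diff s.
\]
This tends to zero by the continuity of translations in $L^p([0,T]\times\Omega,H)$.
\end{proof}

\begin{lemma}\label{lem:costs}
With the choice \eqref{eq:sample}, we have $|\Phi(\alpha,\tau)-\Phi_{h,k}(a,\nu)|\lesssim\E\,\Theta+k^{1/2}$.
\end{lemma}

\begin{proof}
Since $X$ is continuous, $|\varphi(X(t))-\varphi(Y^n)|\le\Theta$ on the closed interval $[t_n,t_{n+1}]$. The oscillation of $\varphi(X)$ on this interval is therefore at most $2\Theta$. As $0\le t_\nu-\tau<k$, we get
\[
\sup_{t\le T}|\varphi(X(t\wedge\tau))-\varphi(Y(t\wedge t_\nu))|\le3\Theta.
\]
Hence the two values of $\Gamma$ differ by at most $L(k^{1/2}+3\Theta)$.

Let $c(s)=\ell(\varphi(X(s)),\alpha(s))$, so that $|c|\lesssim\Lambda^2$. For $n\ge1$ we have $|\ell(\varphi(Y^n),a^n)-c(\hat t_{n-1})|\le3L\Theta$, and the term $n=0$ contributes $O(k)$ to the discrete cost. The pair $(c,\nu)$ is independent of the $\theta_j$, and so
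\[
\E\Big[k\sum_{1\le n<\nu}c(\hat t_{n-1})\Big]=\E\int_0^{(t_\nu-k)^+}c(s)\diff s
=\E\int_0^\tau c(s)\diff s+O(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\varepsilon=(1-\gamma)/2$ in Theorem~\ref{thm:coupling} and $2r>1-\varepsilon$ in Lemma~\ref{lem:sample}. In case (i) we have $D_2=0$. Thus $d_p\lesssim\delta^{1-\varepsilon}$ and $\E\,\Theta\lesssim\delta^\gamma$. Lemmas~\ref{lem:policy} and \ref{lem:costs} give
\[
v_{h,k}\le\Phi(\alpha,\tau)+C\delta^\gamma.
\]
In case (ii) we fix $h$ and let $k\to0$. Then $\limsup_{k\to0}d_p\lesssim h^{1-\varepsilon}$, and the same lemmas give $\limsup_{k\to0}v_{h,k}\le\Phi(\alpha,\tau)+Ch^\gamma$. In both cases $C$ is independent of $(\alpha,\tau)$. We take the infimum over $(\alpha,\tau)$ and combine the result with $v\le v_{h,k}+C\delta^\gamma$.
\end{proof}

The argument also converts discrete policies into nearly optimal controls for the equation.

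\begin{corollary}
In case {\upshape(i)} of Theorem~\ref{thm:main}, let a policy have cost at most $v_{h,k}+\epsilon$. The pair $(\alpha,\tau)$ constructed from it in the proof of Theorem~\ref{thm:grid} is adapted to the augmented filtration of $W$, and
\[
\Phi(\alpha,\tau)\le v+\epsilon+C\big(h^\gamma+k^{\gamma/2}\big).
\]
\end{corollary}

\begin{proof}
The construction uses only $W$. The estimate follows from \eqref{eq:transfer} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Sharpness and limitations}
The orders in Theorem~\ref{thm:main} are optimal already when there are no decisions to take.

\begin{proposition}\label{prop:sharp}
Assume that $n_h:=\dim V_h\le C/h$. Let $b=0$, $\sigma=1$, $x_0=0$, $\ell=0$, $\varphi(x)=\|x\|^2$, and $\Gamma(t,y)=y(T)$, and forbid stopping. Then $v-v_{h,k}\ge c\,(h+k^{1/2})$ for some $c>0$.
\end{proposition}

\begin{proof}
Let $\lambda_j=\pi^2j^2$. The It\^o isometry gives $v=\sum_j(1-\mathrm e^{-2\lambda_jT})/(2\lambda_j)$. By the min-max principle, the $j$th eigenvalue of $A_h$ is at least $\lambda_j$. Hence
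\[
v_{h,k}\le\sum_{j\le n_h}k\sum_{i=1}^N(1+k\lambda_j)^{-2i}
\le\sum_{j\le n_h}\frac{1-\mathrm e^{-2\lambda_jT}}{\lambda_j(2+k\lambda_j)},
\]
and consequently
\[
v-v_{h,k}\ge\frac{1-\mathrm e^{-2\lambda_1T}}2
\Big(\sum_{j\le n_h}\frac k{2+k\lambda_j}+\sum_{j>n_h}\frac1{\lambda_j}\Big).
\]
The last factor dominates both $\sum_{j>n_h}\lambda_j^{-1}\ge ch$ and $\sum_{j\ge1}k/(2+k\lambda_j)\ge ck^{1/2}$.
\end{proof}

\begin{remark}
Some restriction on the observables is necessary, and smoothness of the cost for each fixed action is not enough. Take the equation of Proposition~\ref{prop:sharp} with $\Gamma=0$ and the linear running cost $-\langle x,a\rangle$, where $a$ ranges over the unit ball of $V_h^\perp$. Then $v_{h,k}=0$. On the other hand, $X(t)$ is Gaussian and
\[
\E\|(I-P_h)X(t)\|^2\ge\sum_{j>n_h}\frac{1-\mathrm e^{-2\lambda_jt}}{2\lambda_j},
\]
so that $v=-\int_0^T\E\|(I-P_h)X(t)\|\diff t\le-ch^{1/2}$. Thus no spatial order above $\frac12$ holds with a constant that depends only on bounds for the derivatives of the cost. For a related effect with Lipschitz test functions and no control, see \cite{Bre}.
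\end{remark}

When $\sigma$ depends on the action, we have not obtained a rate for $v_k-v$. Sampling makes the error in the variance small only after averaging in time, whereas our rotation acts in space at each instant. By Theorem~\ref{thm:grid}, this term, which does not involve the numerical scheme, is the only one missing from a full error estimate in that case.

\section{The finite element method}\label{sec5}

Consider a quasi-uniform family of partitions of $[0,1]$ with maximal mesh size $h$. Let $V_h\subset H_0^1$ be the continuous piecewise linear functions. Then $\dim V_h\lesssim h^{-1}$, the projector $P_h$ is stable in $H_0^1$, and $\|(I-P_h)x\|\lesssim h\|x'\|$. The inverse inequality reads $\|A_h^{1/2}\chi\|\lesssim h^{-1}\|\chi\|$ for $\chi\in V_h$; see \cite{Tho}.

We also have the deterministic error estimate
\[
\|(S(t_n)-S_{h,k}^n)x\|\lesssim\big(h^\theta+k^{\frac\theta2}\big)\,t_n^{-\frac{\theta-\mu}2}\|A^{\frac\mu2}x\|,
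\quad0\le\mu\le\theta\le2,\ n\ge1,
\]
see \cite[Chapter 7]{Tho} and, for this form, \cite[Lemma 5.1]{AKL}. The choices $(\theta,\mu)=(1,1)$ and $(2,0)$ give \eqref{as:smooth} and \eqref{as:rough}. Only the commutator bound remains.

\begin{lemma}
The finite element method satisfies \eqref{as:comm}.
\end{lemma}

\begin{proof}
Let $I_h$ be nodal interpolation and define $\Xi_h=I_h\Xi$ on $V_h$. On an element $[\xi_0,\xi_1]$ we have $(\Xi-\Xi_h)\chi=\chi'\,(\xi-\xi_0)(\xi-\xi_1)$. By the inverse inequality,
\begin{equation}\label{eq:super}
\|(\Xi-\Xi_h)\chi\|\lesssim h^2\|\chi'\|\lesssim h\|\chi\|,\quad\chi\in V_h.
\end{equation}
Since $\Xi$ is selfadjoint, it follows that $|\langle\Xi_h\psi,\chi\rangle-\langle\psi,\Xi_h\chi\rangle|\lesssim h\|\psi\|\|\chi\|$ on $V_h$. In one dimension, $\langle(I_hx)',\chi'\rangle=\langle x',\chi'\rangle$ for $x\in H_0^1$ and $\chi\in V_h$. Hence, for $\psi,\chi\in V_h$,
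\begin{align*}
\langle[A_h,\Xi_h]\psi,\chi\rangle
&=\langle(\Xi\psi)',\chi'\rangle-\langle\psi',(\Xi\chi)'\rangle+O\big(h\|A_h\psi\|\|\chi\|\big)\\
&=-2\langle\psi',\chi\rangle+O\big(\|\psi'\|\|\chi\|\big).
\end{align*}
Thus $\|[A_h,\Xi_h]\psi\|\lesssim\|A_h^{1/2}\psi\|$. On $V_h$ we have the identity
\[
[S_{h,k}^n,\Xi_h]=-k\sum_{j=1}^nS_{h,k}^{n-j+1}[A_h,\Xi_h]S_{h,k}^j.
\]
By \eqref{eq:HS}, \eqref{eq:agmon}, and \eqref{eq:spectral}, we have $\|S_{h,k}^i\|_{\LB_2}\lesssim t_i^{-1/4}$. Therefore
\[
\|[S_{h,k}^n,\Xi_h]P_h\|_{\LB_2}\lesssim k\sum_{j=1}^nt_{n-j+1}^{-\frac14}t_j^{-\frac12}\lesssim t_n^{\frac14}.
\]

To return to $\Xi$, write
\[
[S_{h,k}^n,\Xi]=[S_{h,k}^n,\Xi_h]P_h+S_{h,k}^n(\Xi-\Xi_h)P_h
-(\Xi-\Xi_h)S_{h,k}^n+S_{h,k}^nP_h\Xi(I-P_h).
\]
The operator $P_h\Xi(I-P_h)$ is the adjoint of $(I-P_h)(\Xi-\Xi_h)P_h$. By \eqref{eq:super}, each of the last three terms thus has Hilbert-Schmidt norm $\lesssim h\|S_{h,k}^n\|_{\LB_2}\lesssim h\,t_n^{-1/4}$.
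\end{proof}

Assumption~\ref{as:scheme} is therefore satisfied, and all results of Section~\ref{sec4} hold for the piecewise linear finite element method.

\end{document}
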